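\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\co}{\operatorname{co}}

\title{Global weak solutions and flow-independent bounds in a chemotaxis-fluid system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

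\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} This paper deals with the Keller--Segel--Navier--Stokes system
\begin{equation}\label{star}\tag{$\diamondsuit$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(n\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^3$. Global weak solutions were known to exist for $m>\frac53$, and very weak ones for $m>\frac43$. We construct global weak solutions for all $m>\frac43$, and also for $m=\frac43$ if the cell mass is below an absolute constant. For these solutions $\|c\|_{L^\infty(\Omega)}$ and $\io\exp(an^{m-1})$ are bounded uniformly in time for some $a>0$, and for $m\ge2$ the density itself is bounded. The bounds depend on the fluid only through $\nabla\cdot u=0$.

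For $\frac43<m<2$ we show that $n$ admits no $L^\infty$ bound of this kind, even among smooth flows that are uniformly bounded in the Leray energy class.
\end{abstract}

\section{Introduction}

In the model of Keller and Segel \cite{KS}, cells of density $n$ move up the gradient of a signal $c$ which they secrete themselves. If crowding is modelled by diffusion of porous medium type, the equations are
\begin{equation}\label{KS}
n_t=\Delta n^m-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-c+n .
\end{equation}
In three dimensions the critical exponent is $m=\frac43$. For larger $m$ all reasonable data lead to global bounded solutions \cite{TW,ISY}. In a ball, finite-time blow-up occurs for $1<m<\frac43$ \cite{HIY}, and for $m=\frac43$ at large mass \cite{LM}.

\medskip\noindent\textbf{Fluid interaction.}
Suppose now that cells and signal are carried by a liquid on which the cells act through buoyancy. For a Stokes fluid, Zheng \cite{Zh19} obtained bounded solutions for all $m>\frac43$. For a Navier--Stokes fluid, little more than Leray's energy bound is available for $u$, and the known results are much weaker. Weak solutions of \eqref{star} were constructed for $m>2$ by Zheng \cite{Zh17} and for $m>\frac53$ by Black \cite{B18}. For $\frac43<m\le\frac53$, Black obtained very weak solutions. For these the first equation is replaced by a supersolution inequality, and $n\nabla c$ need not be integrable. The density estimate behind both of his results is a space-time bound in $L^{2m-\frac43}$.

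In \cite{B19} this was extended to matrix-valued sensitivities of size $(1+n)^{-\alpha}$, with weak solutions for $m+2\alpha>\frac53$ and very weak ones for $m+\alpha>\frac43$; see also \cite{Wang,KZ} for $m=1$. When $\alpha=0$ these are again the thresholds $\frac53$ and $\frac43$, and we know of no improvement on them. For planar domains and $m=1$, Du, Wang and Zhang \cite{DWZ} recently reached the fluid-free critical mass, improving on \cite{Win20}. Their proof couples the free energy to the kinetic energy by two-dimensional interpolation inequalities.

\medskip\noindent\textbf{Main results.}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $\phi\in W^{2,\infty}(\Omega)$. We supplement \eqref{star} with
\begin{equation}\label{BC}
(\nabla n^m-n\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\quad\text{on }\partial\Omega,\qquad(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
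As in \cite{B18}, we assume that
\begin{equation}\label{IR}
\begin{gathered}
0\le n_0\in C^\vartheta(\bO)\ \text{ for some }\vartheta>0,\qquad0\le c_0\in W^{1,\infty}(\Omega),\\
u_0\in W^{2,2}(\Omega;\R^3)\cap W^{1,2}_0(\Omega;\R^3),\qquad\nabla\cdot u_0=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Let $m>\frac43$ and assume \eqref{IR}. Then \eqref{star}, \eqref{BC} has a global weak solution in the sense of Definition~\ref{def} with $u\in L^\infty((0,\infty);L^2(\Omega;\R^3))$ and
\begin{equation}\label{main}
\io n(\cdot,t)=\io n_0,\qquad\|c(\cdot,t)\|_{L^\infty(\Omega)}+\io\exp\big(a\,n^{m-1}(\cdot,t)\big)\le C\qquad\text{for a.e. }t>0 .
\end{equation}
In particular, $n\in L^\infty((0,\infty);L^p(\Omega))$ for every $p<\infty$. If $m\ge2$, then moreover $n\le C$ a.e.\ in $\Omega\times(0,\infty)$. The constants $a,C>0$ depend only on $m$, $\Omega$, $\|n_0\|_{L^\infty(\Omega)}$ and $\|c_0\|_{L^\infty(\Omega)}$, and not on $u_0$ or $\phi$.
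\end{theorem}

The critical exponent is covered as well, with no restriction on the size of $c_0$, $u_0$ or $\phi$.

\begin{theorem}\label{T2}
There is an absolute constant $M_0>0$ such that the conclusion of Theorem~\ref{T1} also holds for $m=\frac43$ whenever \eqref{IR} is satisfied and $\io n_0<M_0$.
\end{theorem}

For constant $\phi$ and $u\equiv0$ the system reduces to \eqref{KS}, where \eqref{main} implies boundedness of $n$. By \cite{HIY,LM}, therefore, \eqref{main} cannot be extended to $m<\frac43$, nor to $m=\frac43$ and arbitrary mass.

It is natural to ask whether the flow-independent $L^\infty$ bound for $m\ge2$ persists down to $m>\frac43$. It does not, even if the energy
\[
\cE(u):=\sup_{t>0}\io|u(\cdot,t)|^2+\iio|\nabla u|^2
\]
of the flow is kept bounded.

\begin{theorem}\label{T3}
Let $m\in(\frac43,2)$ and $N_*:=(m(2-m))^{-\frac1{m-1}}$. Let $n_0>0$ and $c_0\ge0$ belong to $C^1(\bO)$, and suppose that $n_0>N_*$ and $\nabla c_0\ne0$ at some point of $\Omega$. Then for each $T>0$ there is $E>0$ with the following property. For every $K>0$ there is a solenoidal $u\in C_0^\infty(\Omega\times(0,T);\R^3)$ with $\cE(u)\le E$ such that the classical solution of the first two equations of \eqref{star}, with no-flux conditions and data $(n_0,c_0)$, satisfies $\sup_{\Omega\times(0,T)}n>K$.
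\end{theorem}

Two questions remain open. Our constant $M_0$ is not claimed to be sharp. Also, the flows in Theorem~\ref{T3} do not solve the fluid equation. The theorem thus does not decide whether $n$ is bounded in the coupled system for $m<2$. It shows that boundedness cannot be derived from the energy bound on $u$ alone.

\medskip\noindent\textbf{Plan of the paper.}
Since $n$ and $c$ are transported by the same solenoidal field, $u$ drops out of the evolution of every functional $\io F(n,c)$. This is used for $\io n^{m-1}+\io c^2$ in \cite{B18}, following \cite{Wang}; signal-weighted functionals go back at least to \cite{Win10}. The obstacle to higher exponents is that $\io n^p$ produces the term $\io n^{p-(m-1)}|\nabla c|^2$.

We instead choose $F$ so that $F_n$ is, to leading order, a function of $\frac m{m-1}n^{m-1}-c$. This lowers the weight to $n^{p-2(m-1)}$. The remaining term is cancelled by a correction of size $c^2n^{p-2(m-1)}$ where $n^{m-1}\gg c^2$, and by a power of $c$ elsewhere. The resulting estimates close for $m>\frac43$, and for $m=\frac43$ at small mass.

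Section~\ref{s2} fixes the solution concept. Section~\ref{s3} introduces approximating problems and a maximum principle, which is an instance of the theory of invariant regions \cite{CCS}. Section~\ref{s4} contains the main estimates, and Section~\ref{s5} the passage to the limit. Theorem~\ref{T3} is proved in Section~\ref{s6}.

\section{The concept of weak solvability}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $W^{1,2}_{0,\sigma}(\Omega)$ for the solenoidal fields in $W^{1,2}_0(\Omega;\R^3)$. Throughout,
\[
k:=m-1,\qquad\Pi(s):=\frac mk s^k,\qquad D(s):=ms^k,
\]
so that $\nabla n^m=D(n)\nabla n=n\nabla\Pi(n)$.

\begin{definition}\label{def}
A triple $(n,c,u)$ with $n,c\ge0$ is a global weak solution of \eqref{star}, \eqref{BC} if
\[
n,\ |cu|\in L^2_{loc}(\bO\times[0,\infty)),\quad n^{m-1},\ c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\quad u\in L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega)),
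\]
and if
\begin{align}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)&=\iio n\big(-\nabla\Pi(n)+\nabla c+u\big)\cdot\nabla\varphi,\label{w1}\\
-\iio c\varphi_t-\io c_0\varphi(\cdot,0)&=\iio(-\nabla c+cu)\cdot\nabla\varphi+\iio(n-c)\varphi,\label{w2}\\
-\iio u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iio(-\nabla u+u\otimes u):\nabla\psi+\iio n\nabla\phi\cdot\psi\label{w3}
\end{align}
for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{definition}

Such a triple is also a weak solution in the sense of \cite[Definition 2.3]{B18}. The less regular test functions used there in \eqref{w2} are admissible by density.

\section{A family of approximating problems}\label{s3}

\subsection{Local existence and basic properties}

We leave the first two equations unchanged and remove the degeneracy by making the data positive. Let $A$ be the Stokes operator and $Y_\eps:=(1+\eps A)^{-1}$. For $\eps\in(0,1)$ we consider
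\begin{equation}\label{sub}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(n\nabla c)&&\text{in }\Omega,\\
c_t+u\cdot\nabla c&=\Delta c-c+n&&\text{in }\Omega,\\
\partial_\nu n=\partial_\nu c&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
coupled to
\begin{equation}\label{fl}
\begin{gathered}
u_t+(Y_\eps u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,\\
(n,c,u)|_{t=0}=(n_0+\eps,c_0,u_0).
\end{gathered}
\end{equation}

\begin{lemma}\label{loc}
Assume \eqref{IR}. Then \eqref{sub}, \eqref{fl} has a unique classical solution $(n_\eps,c_\eps,u_\eps)$ on a maximal interval $[0,T_\eps)$. It belongs to $C^0(\bO\times[0,T_\eps))\cap C^{2,1}(\bO\times(0,T_\eps))$, and $n_\eps>0$, $c_\eps\ge0$, $c_\eps\in C^0([0,T_\eps);W^{1,12}(\Omega))$. If $T_\eps<\infty$, then
\[
\limsup_{t\nearrow T_\eps}\big(\|n_\eps\|_\infty+\|1/n_\eps\|_\infty+\|c_\eps\|_{W^{1,12}(\Omega)}+\|A^{7/8}u_\eps\|_2\big)=\infty .
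\]
The analogous statement holds for \eqref{sub} alone if $n_0>0$ and a solenoidal $u\in C_0^\infty(\Omega\times(0,\infty);\R^3)$ is prescribed.
\end{lemma}

\begin{proof}
Replace $D$ by a smooth positive function that agrees with $D$ on $[\delta,\infty)$. The standard fixed point argument then applies (cf.\ \cite[Lemma 3.1]{B18}), and its solution solves the original problem as long as $n\ge\delta$. Letting $\delta\searrow0$ gives the claim.
\end{proof}

Our main estimates use nothing about \eqref{fl}. We call $(n,c)$ a \emph{transported pair} on $[0,T)$ if $n>0$ and $c\ge0$ belong to $C^0(\bO\times[0,T))\cap C^{2,1}(\bO\times(0,T))$ and solve \eqref{sub} for some solenoidal $u\in C^0(\bO\times[0,T))\cap C^1(\bO\times(0,T))$ that vanishes on $\partial\Omega$. We put $M:=\io n(\cdot,0)$ and fix
\[
K_0\ge\|n(\cdot,0)\|_\infty+\|c(\cdot,0)\|_\infty .
\]
Unless stated otherwise, \emph{constants in estimates for transported pairs depend only on $m$, $\Omega$ and $K_0$.}

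\begin{lemma}\label{basic}
Every transported pair satisfies $\io n(\cdot,t)=M$, $\io c(\cdot,t)\le K_0|\Omega|$ and
\begin{equation}\label{cinf}
\|c(\cdot,t)\|_\infty\le K_0+C\sup_{s<t}\|n(\cdot,s)\|_2\qquad\text{for all }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow by integrating \eqref{sub}. For \eqref{cinf} we use the argument of Nash \cite{Nash}. Let $0\le f\in C_0^\infty(\Omega)$ with $\io f=1$. Solve $\psi_\tau=\Delta\psi+u(\cdot,t-\tau)\cdot\nabla\psi$ with Neumann conditions and $\psi(\cdot,0)=f$. Then $\psi\ge0$, $\io\psi=1$ and $\frac{\mathrm d}{\mathrm d\tau}\|\psi\|_2^2=-2\|\nabla\psi\|_2^2$. Since $\|\psi\|_2^{10/3}\le C(\|\nabla\psi\|_2^2+1)$ by the Gagliardo--Nirenberg inequality, we get $\|\psi(\cdot,\tau)\|_2\le C(1+\tau^{-3/4})$. The claim follows from the identity
\[
\io c(\cdot,t)f=e^{-t}\io c(\cdot,0)\psi(\cdot,t)+\int_0^te^{-\tau}\io n(\cdot,t-\tau)\psi(\cdot,\tau)\,\mathrm d\tau .\qedhere
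\]
\end{proof}

\subsection{A maximum principle}

Let $h(s):=\Pi(s)-\ln s$, so that
\begin{equation}\label{h}
h'(s)=\frac{D(s)-1}s,\qquad h''(s)=\frac{1-m(2-m)s^k}{s^2}.
\end{equation}

\begin{lemma}\label{mp}
Let $(n,c)$ be a transported pair on $[0,T)$.

\textup{(i)} If $T<\infty$ and $c\le V$, then $n$ has a positive lower bound depending only on $m$, $T$, $V$ and $\min n(\cdot,0)$.

\textup{(ii)} If $m\ge2$, then $n+c\le C$ in $\Omega\times(0,T)$.
\end{lemma}

\begin{proof}
Put $z:=h(n)-c$. Using $nh'+1=D$ and $D'=h'+nh''$, we compute
\begin{equation}\label{z}
z_t+u\cdot\nabla z=D(n)\Delta z+h'(n)\nabla n\cdot\nabla z-h''(n)|\nabla n|^2+c-n .
\end{equation}
At a spatial local maximum of $z$ we have $\nabla z=0$ and $\Delta z\le0$. This includes boundary points, because $\partial_\nu z=0$. Hence $z_t\le c-n$ at any such point where $h''(n)\ge0$. Fix $T'<T$; all maxima below are taken within $\bO\times[0,T']$.

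(i) Choose $s_0\in(0,\min n(\cdot,0)]$ with $h''>0$ on $(0,s_0]$. If the maximum of $z-(V+1)t$ over $\{n\le s_0\}$ exceeded $h(s_0)$, it would be attained at a point with $n<s_0$ and $t>0$. There $V+1\le z_t\le V$, which is impossible. So $h(n)\le h(s_0)+V+(V+1)T$ on $\{n\le s_0\}$. Since $h(0+)=\infty$, the claim follows.

(ii) Now $h''>0$ everywhere, and $h'\ge1$ on $[1,\infty)$. Let $V:=\max c$ and $s_1:=1+K_0+V$. A maximum of $z$ over $\{n\ge s_1\}$ exceeding $h(s_1)$ would give $0\le z_t\le c-n<0$. Therefore $h(n)\le h(s_1)+V$ on this set, whence $n\le1+K_0+2V$. On the other hand, \eqref{cinf} gives $V\le K_0+C(M\max n)^{1/2}$. Together these bound $\max n$ and $V$ independently of $T'$.
\end{proof}

\section{Regularity estimates independent of $\eps$ and of the flow}\label{s4}

\subsection{Functionals of density and signal}\label{s41}

In Sections \ref{s41} and \ref{s42} we assume $\frac43\le m<2$, and $(n,c)$ is a transported pair. We set
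\[
\ell:=\tfrac1k\in(1,3],\qquad\kappa:=(\tfrac km)^\ell,\qquad L:=\sup_{s\ge0}\,(\Pi(s)-s)\in(1,\infty),
\]
and introduce the variables
\[
v:=c+L\ge1,\qquad w:=\Pi(n)-v .
\]
With $D=D(n)$ and $\sigma:=n/D$ we have
\[
n=\kappa(w+v)^\ell,\qquad D=k(w+v),\qquad\sigma=\kappa\ell(w+v)^{\ell-1},\qquad\nabla n=\sigma(\nabla w+\nabla v).
\]
The choice of $L$ ensures that
\begin{equation}\label{sign}
n-c\ge1\quad\text{wherever }w\ge1 .
\end{equation}

\begin{lemma}\label{id}
For $F=F(n,v)\in C^2((0,\infty)\times[1,\infty))$ we have
\begin{equation}\label{ev}
\ddt\io F+\io\cQ=\io F_v\,(n-c),\qquad\cQ:=\alpha|\nabla w|^2+\beta\,\nabla w\cdot\nabla v+\gamma|\nabla v|^2,
\end{equation}
where $\alpha=n\sigma F_{nn}$, $\beta=\alpha+(n+\sigma)F_{nv}$ and $\gamma=F_{vv}+\sigma F_{nv}$. Two special cases are as follows.

\textup{(a)} Let $0\le g\in C^\infty(\R)$ vanish on $(-\infty,1]$, let $G(y):=\int_1^yg$, and put
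\[
F=F^g:=\int_0^nG(\Pi(s)-v)\,\mathrm ds=\kappa\ell\int_1^wG(y)(y+v)^{\ell-1}\mathrm dy .
\]
Then $\alpha=ng(w)$, $\beta=-\sigma g(w)$, and
\[
\gamma=-\kappa\ell(\ell-1)\int_1^wg(y)(y+v)^{\ell-2}\mathrm dy,\qquad F_v=-H:=-\kappa\ell\int_1^wg(y)(y+v)^{\ell-1}\mathrm dy .
\]

\textup{(b)} If $F=\Phi(w,v)$, then $F_v=\Phi_v-\Phi_w$ and
\[
\alpha=D\Phi_{ww}-(1-k)\Phi_w,\qquad\beta=(D+1)\Phi_{wv}-\Phi_{ww}-(1-k)\Phi_w,\qquad\gamma=\Phi_{vv}-\Phi_{wv}.
\]
\end{lemma}

\begin{proof}
The equations read $n_t+u\cdot\nabla n=\nabla\cdot(n\nabla w)$ and $v_t+u\cdot\nabla v=\Delta v+n-c$. Since $\io u\cdot\nabla F=0$, we obtain \eqref{ev} with $\cQ=n\nabla F_n\cdot\nabla w+\nabla F_v\cdot\nabla v$. Inserting $\nabla n=\sigma(\nabla w+\nabla v)$ gives the coefficients.

In (a) we have $F_n=G(w)$, $F_{nn}=g(w)/\sigma$ and $F_{nv}=-g(w)$. The substitution $y=\Pi(s)-v$ gives $F_v=-H$. Differentiating this at fixed $n$ yields $F_{vv}=\sigma g(w)-\kappa\ell(\ell-1)\int_1^wg(y)(y+v)^{\ell-2}\mathrm dy$. In (b) we use $F_n=\Phi_w/\sigma$ and $\frac{\mathrm d\sigma}{\mathrm dn}=(1-k)\sigma/n$.
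\end{proof}

Fix a nondecreasing $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For functions $F_1,F_2$ we denote the quantities in \eqref{ev} by $\cQ_i,\alpha_i,\beta_i,\gamma_i$. The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $j\ge3$ be an integer and $r:=2j-2$. There are a function $F$ and constants $b,C>0$, all depending only on $m$ and $j$, such that
\begin{equation}\label{Fsize}
b\,(w_+^j+v^r)\le F\le C\big((w+v)^{j+1}+v^r\big)
\end{equation}
and
\begin{equation}\label{Fineq}
\ddt\io F+b\io\big|\nabla(w-2)_+^{\frac{j+1}2}\big|^2+b\io\big|\nabla v^{\frac r2}\big|^2\le C\io nv^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the leading part.} Let $g(y):=\zeta(y)y^{j-\ell-1}$ and $F_1:=F^g$. Then $\alpha_1\ge\kappa\zeta(w)w^{j-1}$. Because $j\ge\ell$ and $\ell-2\le1$, for $y\ge1$ we have
\[
g(y)(y+v)^{\ell-2}\le2y^{j-3}\quad\text{if }y\ge v,\qquad g(y)(y+v)^{\ell-2}\le2v^{j-2}\quad\text{if }y\le v .
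\]
Hence both $|\gamma_1|$ and $\beta_1^2/\alpha_1=\kappa\ell^2g(w)(w+v)^{\ell-2}$ are at most a constant multiple of $w_+^{j-2}+v^{j-1}$. Young's inequality gives $C_1>0$ with
\begin{equation}\label{Q1}
\cQ_1\ge\tfrac\kappa2\zeta(w)w^{j-1}|\nabla w|^2-C_1(w_+^{j-2}+v^{j-1})|\nabla v|^2 .
\end{equation}
Moreover,
\begin{equation}\label{Hlow}
H\ge\kappa\int_{w/2}^wy^{j-2}\mathrm dy\ge2^{1-j}\kappa\,w^{j-1}\qquad\text{if }w\ge4 .
\end{equation}

\emph{Step 2: the correction.} For $0<\delta\le\frac1{4j}$ let
\[
F_2:=\Phi(w,v):=2C_1v^2w^{j-2}\zeta(\delta w/v).
\]
This function is supported in $\Sigma:=\{\delta w\ge v\}$, where $w\ge4$ and $D\le2w$. Since $\delta w/v\in[1,2]$ on the support of $\zeta'(\delta w/v)$, we have $|\partial_w^p\partial_v^q\Phi|\le Cv^{2-q}w^{j-2-p}$ for $p+q\le2$, uniformly in $\delta$. Lemma~\ref{id}(b) thus provides $C_2$, independent of $\delta$, such that on $\Sigma$
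\[
|\alpha_2|\le C_2\delta^2w^{j-1},\qquad|\beta_2|\le C_2vw^{j-2},\qquad|\gamma_2|\le C_2w^{j-2},\qquad|(F_2)_v|\le C_2\delta w^{j-1}.
\]
Where $\delta w\ge2v$ the cut-off equals $1$, and
\begin{equation}\label{gain}
\gamma_2=2C_1\big(2w^{j-2}-2(j-2)vw^{j-3}\big)\ge2C_1w^{j-2}.
\end{equation}
Fix $\delta$ so small that $C_2\delta^2\le\frac\kappa8$ and $C_2\delta\le2^{1-j}\kappa$. By \eqref{Hlow} we then have $(F_1+F_2)_v\le0$. This derivative vanishes for $w\le1$, so \eqref{sign} yields
\begin{equation}\label{source}
(F_1+F_2)_v\,(n-c)\le0 .
\end{equation}
On $\Sigma$ we have $|\beta_2\nabla w\cdot\nabla v|\le\frac\kappa8w^{j-1}|\nabla w|^2+C_3v^2w^{j-3}|\nabla v|^2$ with $C_3:=2C_2^2/\kappa$. Together with \eqref{Q1} this gives
\begin{gather*}
\cQ_1+\cQ_2\ge\tfrac\kappa4\zeta(w)w^{j-1}|\nabla w|^2+\Gamma\,|\nabla v|^2,\\
\Gamma:=-C_1(w_+^{j-2}+v^{j-1})+\mathbf 1_\Sigma\,(\gamma_2-C_3v^2w^{j-3}).
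\end{gather*}

\emph{Step 3: the remaining region.} Let $\Lambda:=\max\{2/\delta,C_3/C_1\}$. If $w\ge\Lambda v^2$, then \eqref{gain} applies and $C_3v^2w^{j-3}\le C_1w^{j-2}$, so $\Gamma\ge-C_1v^{j-1}$. If $w<\Lambda v^2$, each term of $\Gamma$ is bounded in modulus by a constant multiple of $v^{2j-4}$. As $j-1\le2j-4=r-2$, in both cases $\Gamma\ge-C_4v^{r-2}$ for some $C_4>0$. We define
\[
F:=F_1+F_2+(C_4+1)v^r .
\]
The last summand contributes $(C_4+1)r(r-1)v^{r-2}|\nabla v|^2$ to $\cQ$. Therefore \eqref{Fineq} follows from \eqref{ev}, \eqref{source} and $c\ge0$.

Finally, $G(w)\le w_+^{j-\ell+1}$ gives $F_1\le nG(w)\le\kappa(w+v)^{j+1}$, and $0\le F_2\le2C_1w_+^j$. For $y\ge4$, $G(y)$ is at least a positive multiple of $y^{j-\ell}$. So for $w\ge8$, $F_1$ is at least a positive multiple of $w^j$. Since $v\ge1$, this proves \eqref{Fsize}.
\end{proof}

\subsection{Core estimates for $n$ and $c$}\label{s42}

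There is an absolute constant $C_S$ such that for each $\theta\in(0,2]$
\begin{equation}\label{sob}
\|f\|_6^2\le C_S\|\nabla f\|_2^2+C(\Omega,\theta)\|f\|_\theta^2\qquad\text{for all }f\in W^{1,2}(\Omega).
\end{equation}
For $\theta=2$ this is Cherrier's form of the Sobolev inequality \cite{Ch}. Smaller $\theta$ follow by the H\"older and Young inequalities.

\begin{lemma}\label{L2}
There is an absolute constant $M_0>0$ with the following property. If $m\in(\frac43,2)$, or if $m=\frac43$ and $M\le M_0$, then
\[
\|n(\cdot,t)\|_2+\|c(\cdot,t)\|_\infty\le C\qquad\text{for all }t\in(0,T).
\]
\end{lemma}

\begin{proof}
For $j\in\{3,4,5,6\}$ take $r$ and $F$ from Lemma~\ref{key}, and put
\[
J:=k(j+1)\ge\tfrac{j+1}3,\qquad Y:=\|v\|_{3r}^r,\qquad Z:=\|n\|_{3J}^J=(\tfrac km)^{j+1}\|w+v\|_{3(j+1)}^{j+1}.
\]
We apply \eqref{sob} to $v^{r/2}$ with $\theta=\frac2r$, and to $(w-2)_+^{(j+1)/2}$ with $\theta=\frac2{j+1}$. The lower-order terms are bounded by Lemma~\ref{basic}, since $w\le\Pi(n)\le n+L$. We also have $w+v\le(w-2)_++3v$, and $\|v\|_{3(j+1)}^{j+1}\le Y+C$ because $j+1\le r$. Thus \eqref{Fineq} becomes
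\begin{equation}\label{YZ}
\ddt\io F+b_1(Y+Z)\le C_1\io nv^{r-1}+C,
\end{equation}
where $b_1,C_1>0$ depend only on $m$ and $j$. By \eqref{Fsize}, $\io F\le C(Y+Z)$. Hence $\io F$ is bounded in time as soon as we show
\begin{equation}\label{absorb}
C_1\io nv^{r-1}\le\tfrac{b_1}2(Y+Z)+C .
\end{equation}

Let first $j=3$, so that $r=4$ and $J=4k$. With $\theta:=\frac{3k}{12k-1}$, H\"older's inequality gives
\[
\io nv^3\le\|n\|_{4/3}\|v\|_{12}^3\le M^{1-\theta}\|n\|_{12k}^\theta\,Y^{\frac34}=M^{1-\theta}Z^{\frac3{4(12k-1)}}\,Y^{\frac34}.
\]
If $k>\frac13$, the exponents of $Z$ and $Y$ add up to less than $1$, and \eqref{absorb} follows from Young's inequality. If $k=\frac13$, the right side is at most $M^{2/3}(Y+Z)$. Then \eqref{absorb} holds for $M\le M_0:=(b_1/2C_1)^{3/2}$, which is an absolute constant.

Now let $j\in\{4,5,6\}$. By the preceding step and \eqref{Fsize}, $\|v\|_{r-2}$ is bounded. The exponent $s:=\frac{3J(r-1)}{3J-1}$ lies in $(r-2,3r)$, and interpolation gives
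\[
\io nv^{r-1}\le\|n\|_{3J}\|v\|_s^{r-1}\le CZ^{\frac1J}Y^{\frac{3+(r-2)/J}{2r+2}} .
\]
The two exponents add up to $\frac{3+3r/J}{2r+2}$, which is less than $1$ if and only if $3r/J<2r-1$. Since $J\ge\frac{j+1}3$, for $j=4,5,6$ this follows from
\[
\tfrac{54}5<11,\qquad12<15,\qquad\tfrac{90}7<19,
\]
respectively. So \eqref{absorb} holds again, with no smallness condition.

For $j=6$ we have $n^2=\kappa^2(w+v)^{2\ell}\le C(w_+^6+v^6)\le CF$. This bounds $\|n\|_2$, and \eqref{cinf} then bounds $c$.
\end{proof}

With $c$ bounded, the same construction works for an exponential weight.

\begin{lemma}\label{exp}
Under the assumptions of Lemma~\ref{L2} there are $a,C>0$ such that $\io\exp(an^k(\cdot,t))\le C$ for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2}, $1\le v\le V$ for a constant $V$. Set
\[
a:=\frac1{8V^2},\qquad g(y):=\zeta(y)e^{ay},\qquad F_1:=F^g,\qquad\Theta:=w^{\ell-2}e^{aw}.
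\]
Then $\alpha_1\ge\kappa w^2\Theta$ for $w\ge2$. As $w\to\infty$, uniformly in $v\in[1,V]$,
\[
\beta_1=-(\kappa\ell+o(1))w\Theta,\qquad\gamma_1=-\Big(\frac{\kappa\ell(\ell-1)}a+o(1)\Big)\Theta,\qquad H=\Big(\frac{\kappa\ell}a+o(1)\Big)w\Theta .
\]
For $w_0\ge2$ let $F_2:=\frac{2\kappa\ell^2}a\zeta(w/w_0)v^2\Theta$. By Lemma~\ref{id}(b), on the support of $F_2$ we have $|\alpha_2|\le Cw\Theta$ and $F_2+|(F_2)_v|\le C\Theta$, with $C$ independent of $w_0$. We may therefore fix $w_0$ so large that
\begin{equation}\label{small}
|\alpha_2|\le\tfrac12\alpha_1\qquad\text{and}\qquad F_2+|(F_2)_v|\le\tfrac12H\qquad\text{everywhere.}
\end{equation}
Using Lemma~\ref{id}(b) again and $k\ell=1$, we find that as $w\to\infty$
\[
\beta_2=(4\kappa\ell v+o(1))w\Theta,\qquad\gamma_2=\Big(\frac{4\kappa\ell^2}a(1-av)+o(1)\Big)\Theta .
\]
Since $av\le\frac18$, there is $w_1$ such that for $w\ge w_1$ the coefficients belonging to $F_1+F_2$ satisfy
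\[
\alpha\ge\tfrac\kappa2w^2\Theta,\qquad|\beta|\le4\kappa\ell Vw\Theta,\qquad\gamma\ge\tfrac{2\kappa\ell^2}a\Theta=16\kappa\ell^2V^2\Theta .
\]
There $\beta^2\le4\alpha\gamma$, and so $\cQ_1+\cQ_2\ge0$. For $w\le w_1$ we have $\alpha\ge\frac12\alpha_1$, $\beta^2\le C\alpha_1$ and $|\gamma|\le C$. Altogether $\cQ_1+\cQ_2\ge-C_1|\nabla v|^2$ for some $C_1>0$.

As $\zeta$ is nondecreasing, $G\le g/a$, and hence $F_1\le H/a$. With \eqref{small} and \eqref{sign} we infer that
\[
(F_1+F_2)_v\,(n-c)\le-\tfrac12H\le-\tfrac a4(F_1+F_2).
\]
For $F:=F_1+F_2+C_1v^2$, identity \eqref{ev} now gives
\[
\ddt\io F+\frac a4\io F\le2C_1VM+\frac a4C_1V^2|\Omega| .
\]
Thus $\io F$ is bounded. This proves the lemma, because $e^{aw}\le C(F_1+1)$ and $n^k\le w+V$.
\end{proof}

Combining Lemmas \ref{mp}(ii), \ref{L2} and \ref{exp}, we obtain the following.

\begin{corollary}\label{cor}
Let $m>\frac43$, or let $m=\frac43$ and $M\le M_0$. There are $a,C>0$, depending only on $m$, $\Omega$ and $K_0$, such that every transported pair satisfies
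\[
\|c(\cdot,t)\|_\infty+\io\exp(an^k(\cdot,t))\le C\qquad\text{for all }t\in(0,T).
\]
If $m\ge2$, then also $n\le C$.
\end{corollary}

\subsection{Global approximating solutions and bounds for their derivatives}

Here and in Section~\ref{s5} we assume the hypotheses of Theorem~\ref{T1} or of Theorem~\ref{T2}. In the latter case we take $\eps$ so small that $\io(n_0+\eps)\le M_0$. Corollary~\ref{cor} then applies to $(n_\eps,c_\eps)$ with $K_0:=\|n_0\|_\infty+\|c_0\|_\infty+1$. Further constants may also depend on $u_0$ and $\phi$.

\begin{lemma}\label{glob}
We have $T_\eps=\infty$. The solutions with prescribed $u$ from Lemma~\ref{loc} are global as well.
\end{lemma}

\begin{proof}
Suppose that $T_\eps<\infty$; in this proof bounds may depend on $\eps$. By Corollary~\ref{cor} and Lemma~\ref{mp}(i), $n_\eps$ is bounded in every $L^p(\Omega)$, $p<\infty$, and $c_\eps$ and $1/n_\eps$ are bounded in $L^\infty(\Omega)$.

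Testing \eqref{fl} by $u_\eps$ bounds $u_\eps$ in $L^2$, and hence $Y_\eps u_\eps$ in $L^\infty$. Testing by $Au_\eps$ then bounds $\nabla u_\eps$ in $L^2$. So $u_{\eps t}+Au_\eps$ is bounded in $L^2$, and the smoothing of the Stokes semigroup bounds $\|A^{7/8}u_\eps\|_2$ and thereby $\|u_\eps\|_\infty$. Next, the Neumann heat semigroup estimates give
\[
\|\nabla c_\eps(\cdot,t)\|_{12}\le C+C\int_0^t(t-s)^{-\frac12}\big(1+\|\nabla c_\eps(\cdot,s)\|_{12}\big)\mathrm ds .
\]
By the singular Gronwall lemma, $\nabla c_\eps$ is bounded in $L^{12}$.

Consequently $n_{\eps t}=\Delta n_\eps^m+\nabla\cdot f$, where $f:=-n_\eps(\nabla c_\eps+u_\eps)$ is bounded in $L^6$ and $f\cdot\nu=0$. In three dimensions, a flux bound in $L^q$ with $q>5$ and bounds for $n_\eps$ in all $L^p$ imply a bound for $\|n_\eps\|_\infty$ by Moser iteration \cite[Lemma A.1]{TW}. This contradicts Lemma~\ref{loc}. If $u$ is prescribed, the fluid estimates are not needed.
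\end{proof}

\begin{lemma}\label{der}
There is $C>0$ such that for all $\eps$ and all $t\ge0$
\begin{equation}\label{grad}
\io|u_\eps(\cdot,t)|^2+\int_t^{t+1}\!\!\io\big(|\nabla u_\eps|^2+|\nabla c_\eps|^2+|\nabla\Pi(n_\eps)|^2\big)\le C .
\end{equation}
For each $T>0$, the derivatives $n_{\eps t}$, $c_{\eps t}$ and $u_{\eps t}$ are bounded, uniformly in $\eps$, in
\[
L^2\big((0,T);(W^{1,4}(\Omega))^*\big),\quad L^2\big((0,T);(W^{1,2}(\Omega))^*\big)\quad\text{and}\quad L^{4/3}\big((0,T);(W^{1,2}_{0,\sigma}(\Omega))^*\big),
\]
respectively.
\end{lemma}

\begin{proof}
Since $\|n_\eps\|_2\le C$, testing by $u_\eps$ and by $c_\eps$ and using Poincar\'e's inequality for $u_\eps$ gives the bounds for $u_\eps$, $\nabla u_\eps$ and $\nabla c_\eps$. Let $\Xi''(s)=ms^{k-2}$ with $\Xi(1)=\Xi'(1)=0$. Then $\Xi\ge0$ is bounded near $0$ and grows at most polynomially, so $\io\Xi(n_\eps)\le C$. Moreover,
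\[
\ddt\io\Xi(n_\eps)=-\io\nabla\Pi(n_\eps)\cdot\big(\nabla\Pi(n_\eps)-\nabla c_\eps\big)\le-\frac12\io|\nabla\Pi(n_\eps)|^2+\frac12\io|\nabla c_\eps|^2,
\]
which completes the proof of \eqref{grad}.

The fluxes $n_\eps(\nabla\Pi(n_\eps)-\nabla c_\eps-u_\eps)$ and $\nabla c_\eps-c_\eps u_\eps$ are bounded in $L^2((0,T);L^{4/3})$ and $L^2((0,T);L^2)$, respectively. This controls $n_{\eps t}$ and $c_{\eps t}$. For $u_{\eps t}$ we use in addition that $\|Y_\eps u_\eps\|_6\|u_\eps\|_3\le C\|\nabla u_\eps\|_2^{3/2}\|u_\eps\|_2^{1/2}$.
\end{proof}

\section{Limit functions and their solution properties}\label{s5}

\begin{lemma}\label{conv}
There are $n,c\ge0$ and $u$ such that, along a sequence $\eps\searrow0$ and for all $T>0$ and $p\in[1,\infty)$,
\begin{align*}
&n_\eps\to n,\quad c_\eps\to c&&\text{a.e.\ and in }L^p(\Omega\times(0,T)),\\
&u_\eps\to u,\quad Y_\eps u_\eps\to u&&\text{in }L^2(\Omega\times(0,T)),\\
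&\Pi(n_\eps)\rightharpoonup\Pi(n),\quad c_\eps\rightharpoonup c,\quad u_\eps\rightharpoonup u&&\text{in }L^2((0,T);W^{1,2}(\Omega)).
\end{align*}
\end{lemma}

\begin{proof}
The statements on $c_\eps$ and $u_\eps$ follow from Corollary~\ref{cor}, Lemma~\ref{der} and the Aubin--Lions lemma \cite[Corollary 4]{Sim}. The statement on $Y_\eps u_\eps$ follows because $Y_\eps$ is a contraction converging strongly to the identity.

The same compactness lemma gives $n_\eps\to n$ in $C^0([0,T];(W^{1,2}(\Omega))^*)$ along a subsequence, and we may assume $n_\eps\rightharpoonup n$ in $L^p(\Omega\times(0,T))$ for all $p<\infty$. Since $\Pi(n_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$, it follows that
\[
\int_0^T\!\!\io\big(\Pi(n_\eps)-\Pi(n)\big)(n_\eps-n)\to0 .
\]
The integrand is nonnegative and $\Pi$ is strictly increasing, so $n_\eps\to n$ a.e.\ along a further subsequence. Vitali's theorem gives strong convergence in $L^p$ and identifies the weak limit of $\Pi(n_\eps)$.
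\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T1} and \ref{T2}}]
The approximating solutions satisfy \eqref{w1}--\eqref{w3}, with $n_0+\eps$ in place of $n_0$ and with one factor $u$ in the convection term replaced by $Y_\eps u_\eps$. By Lemma~\ref{conv}, every nonlinear term is the product of a strongly and a weakly convergent sequence in $L^2$. Hence we can pass to the limit, and $(n,c,u)$ is a global weak solution. The remaining assertions follow from Lemma~\ref{basic}, Corollary~\ref{cor}, \eqref{grad} and Fatou's lemma.
\end{proof}

\section{Failure of flow-independent $L^\infty$ bounds for $m<2$}\label{s6}

We now assume the hypotheses of Theorem~\ref{T3} and write $U=(n,c)$. The idea is that stirring can mix any states that are present, whereas the sets $\{h(n)-c\le\mathrm{const}\}$ suggested by \eqref{z} are not convex in the range $n>N_*$. We combine the necessity of convexity for invariant regions \cite{CCS} with the approximation of permutations by incompressible flows \cite{Sh,BG}. For scalar equations, loss of continuity under supercritical drifts was shown in \cite{SVZ}.

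\subsection{Stirring on small scales}

After a rigid motion, we may assume $0\in\Omega$, $n_0(0)>N_*$ and $\partial_2c_0(0)>\partial_3c_0(0)$. Let $Q:=(-30,30)^3$. For $\rho\in(0,1)$ with $\rho\overline Q\subset\Omega$ we put $U^\rho(x,t):=U(\rho x,t)$, $x\in Q$.

A \emph{stirring} is a solenoidal field $b\in C_0^\infty(Q\times(0,1);\R^3)$. We denote its flow by $X_\tau$ and put $X:=X_1$. To \emph{apply $b$ at time $t_0$ with parameters $\rho$ and $s\in(0,1]$} means to set
\[
u(x,t):=\frac1{s\rho}\,b\Big(\frac x\rho,\frac{t-t_0}{s\rho^2}\Big)\qquad\text{for }t\in(t_0,t_0+s\rho^2).
\]
This increases $\cE$ by at most $C(b)\rho s^{-2}$.

\begin{lemma}\label{stir}
For every $\varphi\in C_0^2(Q)$, applying $b$ in this way results in
\[
\Big|\int_QU^\rho(\cdot,t_0+s\rho^2)\,\varphi-\int_QU^\rho(\cdot,t_0)\,\varphi\circ X\Big|\le Cs^{\frac12}\rho^{-\frac1{16}} .
\]
Here $C$ depends on $b$ and $\varphi$, but not on $\rho$, $s$, $t_0$ or the flow before time $t_0$.
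\end{lemma}

\begin{proof}
The functions $(\hat n,\hat c)(x,\tau):=U(\rho x,t_0+\rho^2\tau)$ solve
\begin{equation}\label{resc}
\hat n_\tau+\hat u\cdot\nabla\hat n=\Delta\hat n^m-\nabla\cdot(\hat n\nabla\hat c),\qquad\hat c_\tau+\hat u\cdot\nabla\hat c=\Delta\hat c+\rho^2(\hat n-\hat c)
\end{equation}
in $Q\times(0,s)$, with $\hat u=s^{-1}b(x,\tau/s)$. By Corollary~\ref{cor}, $\hat c\le C$ and
\[
\int_Q\hat n^2\le C\Big(\rho^{-3}\io n^{96}\Big)^{\frac1{48}}\le C\rho^{-\frac1{16}}.
\]
Let $\psi\in C_0^\infty(Q)$ equal $1$ near the supports of $\varphi$ and of all $b(\cdot,\tau)$. When the second equation is tested by $\psi^2\hat c$, the drift drops out, and we get $\int_0^s\!\int_Q\psi^2|\nabla\hat c|^2\le C\rho^{-1/16}$.

The function $\tilde\varphi(\cdot,\tau):=\varphi\circ X\circ X_{\tau/s}^{-1}$ is transported by $\hat u$, bounded in $C^2$ and supported in $\{\psi=1\}$. Hence
\[
\frac{\mathrm d}{\mathrm d\tau}\int_Q\hat n\tilde\varphi=\int_Q\big(\hat n^m\Delta\tilde\varphi+\hat n\nabla\hat c\cdot\nabla\tilde\varphi\big),\qquad\frac{\mathrm d}{\mathrm d\tau}\int_Q\hat c\tilde\varphi=\int_Q\big(\hat c\Delta\tilde\varphi+\rho^2(\hat n-\hat c)\tilde\varphi\big).
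\]
We integrate over $(0,s)$ and use $m<2$ and the Cauchy--Schwarz inequality.
\end{proof}

Next we carry a contrast in $c$ to arbitrarily small scales with bounded energy. Let $\chi\in C_0^2(\R^3)$ be the tensor product of three centred cubic B-splines. It is nonnegative, is supported in $[-2,2]^3$ and has integral $1$. By the two-scale relation for B-splines, it is a convex combination of the functions $8\chi(2x-z)$, $z\in\{-2,\dots,2\}^3$. Put $\chi_l:=\chi(\cdot-20e_l)$ for $l=1,2,3$.

\begin{lemma}\label{casc}
There are $E_0,\eta,\rho_0>0$ with the following property. For every $i\ge1$ there are $t_i\le\frac T2$ and a solenoidal $u_i\in C_0^\infty(\Omega\times(0,t_i);\R^3)$ with $\cE(u_i)\le E_0$ whose solution satisfies, with $\rho_i:=2^{-i}\rho_0$,
\begin{equation}\label{seed}
\int_Qn^{\rho_i}(\cdot,t_i)\chi_1\ge N_*+\eta,\qquad\int_Qc^{\rho_i}(\cdot,t_i)(\chi_2-\chi_3)\ge\eta .
\end{equation}
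\end{lemma}

\begin{proof}
For small $\rho_0$, Taylor expansion gives \eqref{seed} for $i=0$ and $t_0=0$ with $2\eta$ in place of $\eta$, for some $\eta>0$.

Suppose the flow has been defined up to time $t_i$. By the two-scale relation we can choose $z_1,z_2,z_3$ such that replacing $\chi_l$ by $\tilde\chi_l:=8\chi(2(\cdot-20e_l)-z_l)$ does not decrease the left sides of \eqref{seed}. The supports of $\tilde\chi_l$ and of $8\chi_l(2\,\cdot)$ are congruent cubes inside the ball $B_{10}(15e_l)$, and these three balls are disjoint subsets of $Q$. So there is a stirring that translates the first cube onto the second for each $l$. It is obtained from fields $\operatorname{curl}(\frac12\psi\,d\times x)$ with cut-off functions $\psi$ and constant vectors $d$. For this stirring, $(8\chi_l(2\,\cdot))\circ X=\tilde\chi_l$, and only finitely many different stirrings occur in the whole construction.

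We apply it at time $t_i$ with parameters $\rho_i$ and $s=\delta\rho_i^{1/4}$, and put $t_{i+1}:=t_i+\delta\rho_i^{9/4}$. Since $\int_QU^{\rho_i}\,8\chi_l(2\,\cdot)=\int_QU^{\rho_{i+1}}\chi_l$, Lemma~\ref{stir} shows that the left sides of \eqref{seed} drop by at most $C\delta^{1/2}\rho_i^{1/16}$ from step $i$ to step $i+1$. The energy grows by at most $C\delta^{-2}\rho_i^{1/2}$. All these quantities are summable in $i$, so it suffices to fix $\delta$ small.
\end{proof}

\subsection{Attainable states}

Let $E:=E_0+1$, and suppose for contradiction that there is $K>0$ such that
\begin{equation}\label{hyp}
n\le K\ \text{ in }\Omega\times(0,T)\quad\text{for all solenoidal }u\in C_0^\infty(\Omega\times(0,T);\R^3)\text{ with }\cE(u)\le E .
\end{equation}
By Corollary~\ref{cor} and Lemma~\ref{mp}(i), all these solutions take values in one compact subset of $(0,\infty)\times[0,\infty)$ for $t<T$.

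Let $\cW\subset L^\infty(Q;\R^2)$ consist of all weak-$*$ limits of sequences $U_i^{\rho_i}(\cdot,t_i)$, where $U_i$ is the solution belonging to a solenoidal $u_i\in C_0^\infty(\Omega\times(0,t_i);\R^3)$ and
\[
\rho_i\to0,\qquad\limsup t_i\le\tfrac T2,\qquad\limsup\cE(u_i)\le E_0 .
\]
The set $\cW$ is bounded, and it is weak-$*$ closed by a diagonal argument. If $W\in\cW$, then clearly $W(\lambda\,\cdot)\in\cW$ for $\lambda\in(0,1)$. Also $W\circ X^{-1}\in\cW$ for every stirring: apply Lemma~\ref{stir} with $s=\rho_i^{1/4}$, so that both the error and the added energy tend to $0$.

We write $\co(W)$ for the closed convex hull of the essential range of $W$. By Lemma~\ref{casc}, there is $W_0\in\cW$ such that $\co(W_0)$ contains a point with $n>N_*$ and two points with different values of $c$.

\begin{lemma}\label{mix}
If $W\in\cW$, then every measurable $W':Q\to\co(W)$ belongs to $\cW$.
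\end{lemma}

\begin{proof}
Divide $Q$ into congruent dyadic cubes, and consider two cubes with a common face. In suitable coordinates their union is $(-d,d)\times(-\frac d2,\frac d2)^2$, and the half-turn about the $x_3$-axis exchanges them. For $N\in\mathbb N$ let $\Psi:=((x_1/d)^{2N}+(2x_2/d)^{2N})^{1/N}$. This function is even and homogeneous of degree $2$. Hence all nontrivial orbits of $(-\partial_2\Psi,\partial_1\Psi,0)$ have the same period, and half a period produces the half-turn. Multiplying the field by cut-off functions of $\Psi$ and of $x_3$ keeps it solenoidal. Taking $N$ large, we see that the half-turn, extended by the identity, is a limit in measure of time-one maps of stirrings.

So $\cW$ is invariant under these half-turns. Adjacent transpositions generate all permutations of the cubes. Therefore, for any permutation, some element of $\cW$ has the correspondingly permuted cube averages of $W$.

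Dyadic step functions with values in the essential range of $W$ are weak-$*$ dense among the measurable maps into $\co(W)$. We may thus assume that $W'$ is such a function, with distinct values $\xi_1,\dots,\xi_q$. Let $\eta>0$ be small. By Lebesgue's differentiation theorem there is $\omega>0$ such that, for each $l$ and all fine subdivisions, the cubes on which the average of $W$ is within $\eta$ of $\xi_l$ have total volume at least $\omega$.

Fix a dyadic $\lambda\in(0,1)$ with $|\lambda Q|\le\omega$. We can then permute the cubes so that each cube in $\lambda Q$ carries an average within $\eta$ of the value of $W'(\cdot/\lambda)$ on it. A weak-$*$ limit $W''\in\cW$, taken as the mesh tends to $0$, satisfies $|W''(\lambda\,\cdot)-W'|\le\eta$ a.e.\ in $Q$. Letting $\eta\to0$ gives $W'\in\cW$.
\end{proof}

Call a compact convex set $S\subset\R^2$ \emph{attainable} if every measurable map $Q\to S$ belongs to $\cW$. By Lemma~\ref{mix}, $\co(W)$ is attainable for each $W\in\cW$. Attainable sets are uniformly bounded. Hausdorff limits of attainable sets are attainable, as one sees by composing with nearest-point projections. By Zorn's lemma we can therefore fix a \emph{maximal} attainable set $S\supset\co(W_0)$. Let
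\[
\mathcal M(n,c):=\begin{pmatrix}D(n)&-n\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{cone}
Let $\xi,\xi'\in S$, and let $\mu$ be a linear functional whose maximum over $S$ is attained at $\xi$. Then $\mu\big(\mathcal M(\xi)(\xi'-\xi)\big)\le0$.
\end{lemma}

\begin{proof}
Choose a measurable $W:Q\to S$ with $\co(W)=S$. For $\lambda\in(0,1)$ let $W_\lambda(x):=\xi+|x/\lambda|^2(\xi'-\xi)$ if $|x|<\lambda$, and $W_\lambda:=W$ elsewhere. Then $W_\lambda\in\cW$.

Take a sequence generating $W_\lambda$, and continue each solution with $u=0$ after time $t_i$. The functions $U_i(\rho_ix,t_i+\rho_i^2\tau)$ solve \eqref{resc} in $Q\times(0,1)$ with $\hat u=0$. By \eqref{hyp} they stay in the compact set mentioned above. We test by $\psi^2\hat c$ and then by $\psi^2\hat n$, where $\psi\in C_0^\infty(Q)$. This bounds them in $L^2((0,1);W^{1,2}_{loc}(Q))$, and their time derivatives in $L^2((0,1);W^{-1,2}_{loc}(Q))$, uniformly in $i$ and $\lambda$. A subsequence therefore converges in $L^2(Q\times(0,1))$, and weakly-$*$ at each $\tau\in[0,1]$, to a bounded local energy solution $V_\lambda$ of
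\begin{equation}\label{princ}
V_\tau=\nabla\cdot(\mathcal M(V)\nabla V),\qquad V(\cdot,0)=W_\lambda .
\end{equation}
By construction, $V_\lambda(\cdot,\tau)\in\cW$ for every $\tau\in[0,1]$.

The rescaled function $V_\lambda(\lambda x,\lambda^2\tau)$ solves the same system in $B_1(0)\times(0,1)$, with the smooth initial value $\xi+|x|^2(\xi'-\xi)$. Its second component solves the heat equation. Its first component then solves a scalar uniformly parabolic equation with smooth drift. We use the H\"older, gradient and Schauder estimates for scalar equations, local in space and valid up to the initial time \cite[Chapters III--V]{LSU}. They bound this function in $C^{2+\vartheta,1+\vartheta/2}(\overline{B_{1/2}(0)}\times[0,1])$ for some $\vartheta\in(0,1)$, uniformly in $\lambda$. Since the initial gradient vanishes at the origin,
\[
V_\lambda(0,\lambda^2\tau)=\xi+6\tau\,\mathcal M(\xi)(\xi'-\xi)+O(\tau^{1+\vartheta/2})\qquad\text{uniformly in }\lambda .
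\]

If the claim were false, we could fix $\tau,\delta>0$ such that $\mu(V_\lambda(0,\lambda^2\tau))\ge\mu(\xi)+\delta$ for all $\lambda$. By continuity near the origin, this point lies in the attainable set $S_\lambda:=\co(V_\lambda(\cdot,\lambda^2\tau))$. Along a sequence $\lambda\to0$, the sets $S_\lambda$ converge to an attainable set $S'$ with $\max_{S'}\mu>\max_S\mu$. On the other hand, the bound on the time derivatives gives $V_\lambda(\cdot,\lambda^2\tau)\overset*\rightharpoonup W$. So $S'$ contains all averages of $W$ over balls in $Q$, and hence $S'\supset S$. This contradicts the maximality of $S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Assume \eqref{hyp}. The function $f(c):=\max\{n:(n,c)\in S\}$ is concave. Since $S\supset\co(W_0)$, it is defined on a nondegenerate interval and exceeds $N_*$ on an open subinterval $I$.

Let $f$ be differentiable at $c\in I$. We apply Lemma~\ref{cone} with $\xi=(f(c),c)$, $\xi'=(f(c'),c')$ and $\mu=(1,-f'(c))$, and obtain
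\[
D(f(c))\big(f(c')-f(c)\big)-\big(f(c)+f'(c)\big)(c'-c)\le0\qquad\text{for all }c'\in I .
\]
Letting $c'\to c$ from both sides gives $(D(f)-1)f'=f$, that is, $h'(f)f'=1$ a.e.\ in $I$. As $f$ is locally Lipschitz in $I$, the function $h(f(c))-c$ is constant on $I$. In particular, $f$ is injective on $I$.

By \eqref{h}, however, $h$ is increasing and strictly concave on $(N_*,\infty)$. Since $f$ is concave and injective, $h\circ f$ is strictly concave on $I$, a contradiction. Hence \eqref{hyp} fails for every $K$.
\end{proof}

\end{document}
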